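\documentclass{article}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{High temperature Casimir energy of a dielectric body of arbitrary shape and contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high temperature asymptotics of the Casimir free energy of a dilute dielectric ball is extended to every smooth body with constant positive permittivity and permeability. No expansion in the contrast is made. The results are the following:
i) the determinant of the Maxwell operator, which gives the term linear in the temperature, splits into an electrostatic determinant, a magnetostatic determinant and a local term;
ii) the first two are expressed through the double layer operator of the surface, and the third is found explicitly;
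iii) for a ball of any refractive index, the function replacing the dilute constant $\ln4+\gamma-7/8$ is obtained in closed form.
\end{abstract}

\section{Casimir free energy of a dielectric body}

For a dilute ball of radius $a$ and refractive index $1+\Delta n$, the Casimir free energy at high temperature is \cite{NLS,Barton,BNP,Rev}
\begin{equation}\label{old}
F_{\rm Cas}\simeq-\frac{\Delta n^2}{8}\,T\,[\ln(aT)+c],\qquad c=\ln4+\gamma-\frac78 ,
\end{equation}
where $\gamma$ is Euler's constant. (The review \cite{Rev} prints a minus sign before $c$. The sign above is that of Eq.~(4.31) in \cite{BNP} and is confirmed below.)

The heat kernel coefficients supply all terms of such expansions except the one linear in $T$, which contains the determinant $\zeta'(0)$ \cite{DK}. Bordag, Nesterenko and Pirozhenko \cite{BNP} calculated it for conducting spherical and cylindrical shells, for a ball with a continuous velocity of light, and for a dielectric ball to order $\Delta n^2$. Balian and Duplantier \cite{BD} treated perfect conductors of general shape. At finite contrast the first heat kernel coefficients were found for the ball \cite{BKV} and the cylinder \cite{BP}, and a scalar model with a general interface was studied in \cite{Pir}. Later work concerns the self-entropy at low temperature \cite{Li} and the interaction of separate bodies, whose zero frequency term is a purely static problem \cite{BE}. For the self-energy the static determinants diverge, and the reduction to statics leaves a finite remainder. To our knowledge the term linear in $T$ has not been found at finite index contrast, even for the ball. We calculate it for any shape; the result is Eq.~(\ref{main}).

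Let $\Omega$ be a bounded body with $C^\infty$ surface $\Sigma$. Its constants $\varepsilon,\mu>0$ are measured relative to the surrounding medium, where the velocity of light is 1, and $\hbar=k_B=1$. We put
\begin{equation}\label{G}
n=\sqrt{\varepsilon\mu},\qquad \xi_e=\frac{e-1}{e+1}\quad(e=\varepsilon,\mu),\qquad
G=\frac1{64\pi}\int_\Sigma(3H^2-K)\,dS .
\end{equation}
Here $H$ is the average of the principal curvatures and $K$ is their product. The Euler characteristic of $\Sigma$ is denoted by $\chi$.

Inside operators, $\varepsilon$ and $\mu$ stand for the step functions equal to 1 outside $\Omega$. Consider $d_0=\grad$, $d_1=\curl$, $d_2=\dv$, acting between the $L^2$ spaces with weights
\[
(w_0,w_1,w_2,w_3)=(\varepsilon,\varepsilon,1/\mu,1/\mu),
\]
and let $\Delta_k=d_k^*d_k+d_{k-1}d_{k-1}^*$. Then
\begin{equation}\label{ops}
\Delta_0=-\varepsilon^{-1}\dv\varepsilon\grad,\qquad
\Delta_1=\varepsilon^{-1}\curl\mu^{-1}\curl-\grad\varepsilon^{-1}\dv\varepsilon .
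\end{equation}
After conjugation by $\mu$, the operators $\Delta_3$ and $\Delta_2$ take the same forms with $\varepsilon\leftrightarrow\mu$.

Let $\Theta_k(t)$ be the integral over space of the trace of the diagonal heat kernel of $\Delta_k$, with its value in the absence of the body subtracted. By finite propagation speed \cite{CGT} the integrand has Gaussian decay, and $\Theta_k$ grows at most as a power of $t$. The longitudinal modes of $\Delta_1$ have the spectrum of $\Delta_0$. The Maxwell, electrostatic and magnetostatic heat traces are therefore
\[
\Theta_M=\Theta_1-\Theta_0,\qquad\Theta_\varepsilon=\Theta_0,\qquad\Theta_\mu=\Theta_3 .
\]
For each of them, and for $\omega>0$, define
\begin{equation}\label{zeta}
\zeta(s,\omega)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\omega^2t}\,\Theta(t)\,dt,\qquad
D(\omega)=-\partial_s\zeta(0,\omega),
\end{equation}
and put $\zeta'(0)=-D(+0)$. The existence of this limit is shown below.

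The free energy is $F=-\frac T2\,\partial_s\sum_m\zeta_M(s,2\pi|m|T)|_{s=0}$, with the term $m=0$ understood as a limit. In Sec.~2 we establish the expansion $\Theta_M\sim(4\pi t)^{-3/2}\sum_j a_jt^j$, $j=0,\frac12,1,\dots$. Inserting it in the terms $m\ne0$ gives \cite{DK,BNP}
\begin{align}
F&=-\frac{\pi^2}{90}a_0T^4-\frac{\zeta_R(3)}{4\pi^{3/2}}a_{1/2}T^3-\frac{a_1}{24}T^2+F_{\rm Cas},\nonumber\\
F_{\rm Cas}&=-\frac{a_{3/2}}{(4\pi)^{3/2}}\,T\ln T-\frac T2\,\zeta_M'(0)+O(\ln T).\label{DK}
\end{align}
The three separated terms are proportional to the volume, the area and $\int H\,dS$. The remainder is an asymptotic series with local coefficients, starting with $a_2$.

We shall use one more consequence of the heat expansion. As $\omega\to\infty$, $D(\omega)$ is a combination of $\omega^3$, $\omega^2\ln\omega$, $\omega^2$, $\omega$, $\ln\omega$ and decaying terms, with no constant. The coefficient of $\ln\omega^2$ is the $t^0$ coefficient of $\Theta$. Suppose that a function $\Psi$ has the same second derivative in $\omega^2$ as $D$, and that $\Psi(+0)=0$. Then $\Psi=D-D(+0)+{\rm const}\cdot\omega^2$, so that
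\begin{equation}\label{CT}
\zeta'(0)=\CT\Psi ,
\end{equation}
where $\CT$ is the constant term at large $\omega$. This way of fixing a determinant is taken from \cite{Voros,BFK}.

\section{Spectral geometry and splitting of the determinant}

First we check that the usual heat kernel theory applies. On either side of $\Sigma$ the operators (\ref{ops}) have constant coefficients and positive definite symbols. For $\Delta_0$ the quantities continuous across $\Sigma$ are $\phi$ and $\varepsilon\partial_n\phi$. For $\Delta_1$ they are
\[
\mathbf n\times\mathbf E,\qquad\varepsilon E_n,\qquad\mu^{-1}\mathbf n\times\curl\mathbf E,\qquad\dv\mathbf E .
\]
Reflection of an outer collar of $\Sigma$ onto an inner one turns these into boundary conditions for a doubled system. The indicator function $1_\Omega$ then becomes a constant matrix.

Ellipticity with a parameter is tested on a plane interface, with tangential wave vector $\mathbf k$ and $(\mathbf k,\lambda)\ne0$, $\lambda\notin(0,\infty)$. A decaying solution of $\Delta_1\mathbf E=\lambda\mathbf E$ satisfies
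\[
\int\left(\mu^{-1}|\curl\mathbf E|^2+\varepsilon|\dv\mathbf E|^2\right)dx_3=\lambda\int\varepsilon|\mathbf E|^2dx_3 ,
\]
so it vanishes if $\lambda\ne0$. If $\lambda=0$, then $\mathbf k\ne0$ and $\mathbf E=\grad\phi$, with $\phi$ continuous and $\dv\varepsilon\grad\phi=0$. Integration by parts again gives $\mathbf E=0$. The scalar case is the same.

The theorem of Seeley and Greiner \cite{SG} on boundary problems elliptic with a parameter now applies. It states that $\Theta_k(t)$ and $\Tr(1_\Omega e^{-t\Delta_k})$ have expansions in the powers $t^{j-3/2}$, without logarithms. The coefficients are integrals of universal local densities of the appropriate dimension, and the expansions are uniform for $\varepsilon,\mu$ in compact sets. In flat space the only invariants of the dimension required for the $t^0$ term are $H^2$ and $K$.

Next we adapt the variation argument of Ray and Singer \cite{RS} to discontinuous weights. Its use for gauge fields on smooth manifolds goes back to Schwarz and Tyupkin \cite{ST}. Switch the body on along the path $(\varepsilon^\tau,\mu^\tau)$, $0\le\tau\le1$. The logarithmic derivatives of the weights are
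\[
\eta_0=\eta_1=1_\Omega\ln\varepsilon,\qquad\eta_2=\eta_3=-1_\Omega\ln\mu .
\]
Place the body temporarily in a large flat torus. The nonzero eigenvalues of $d_k^*d_k$ are the stationary values of $\|d_k\phi\|^2/\|\phi\|^2$. If $\phi$ is a normalized eigenvector and $\psi=d_k\phi/\sqrt\lambda$, then
\[
\partial_\tau\lambda=\lambda\,[(\psi,\eta_{k+1}\psi)-(\phi,\eta_k\phi)] .
\]
The vectors $\phi$ from $d_k$ and $\psi$ from $d_{k-1}$ together form an eigenbasis of $\Delta_k$, apart from zero modes, whose number does not depend on $\tau$. Take the sums of $e^{-t\lambda}$ for $k=0,1,2$ with the signs $-,+,-$, differentiate in $\tau$, and integrate back from 0 to 1. This gives
\begin{equation}\label{var}
\Theta_M-\Theta_\varepsilon-\Theta_\mu=t\,\frac{dS}{dt},\qquad
S(t)=\int_0^1d\tau\sum_{k=0}^3(-1)^k\Tr\left(\eta_ke^{-t\Delta_k}\right).
\end{equation}
At fixed $t$, finite propagation speed allows us to send the size of the torus to infinity. Thus (\ref{var}) holds in the whole space.

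As $t\to0$ we have $S\sim\sum_j S_jt^j$ without logarithms, so the right side of (\ref{var}) has no $t^0$ term. As $t\to\infty$, each $\Tr(1_\Omega e^{-t\Delta_k})$ decreases to the contribution of the square integrable zero modes. There are none. Indeed, constants are not square integrable, and an $L^2$ field with $\curl\mathbf E=0$ and $\dv\varepsilon\mathbf E=0$ both lies in the closure of the gradients and is orthogonal to it. Hence $S(t)\to0$.

Let $Z(s,\omega)$ be the transform (\ref{zeta}) of $S$. Integration by parts in (\ref{var}) yields
\[
\zeta_M-\zeta_\varepsilon-\zeta_\mu=-sZ(s,\omega)+s\,\omega^2Z(s+1,\omega).
\]
The derivative of the right side at $s=0$ is
\[
-S_0+O(\omega^2)+\omega^2\int_1^\infty e^{-\omega^2t}S(t)\,dt ,
\]
which tends to $-S_0$ as $\omega\to0$. The limits defining $\zeta_e'(0)$ are obtained in the next section. Consequently the Maxwell limit exists as well, and
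\begin{equation}\label{split}
\zeta_M'(0)=\zeta_\varepsilon'(0)+\zeta_\mu'(0)+\Phi,\qquad\Phi=-S_0 .
\end{equation}
Being local, $\Phi$ is a combination of $\int H^2dS$ and $\int K\,dS=2\pi\chi$. We write it as
\begin{equation}\label{Phi}
\Phi=\frac\chi2\,\Phi_s(\varepsilon,\mu)+\frac2\pi\,\Phi_c(\varepsilon,\mu)\int_\Sigma(H^2-K)\,dS .
\end{equation}
Thus $\Phi_s$ is its value for a sphere, and $\Phi_c$ is its value per unit length for a cylinder of unit radius.

\section{Static determinants in terms of the double layer operator}

Fix $e=\varepsilon$ or $e=\mu$, and write $\xi=\xi_e$ and $r=|x-y|$. Let $R_0$ be the free resolvent, with kernel $g(r)=e^{-\omega r}/4\pi r$. Let $V$ be the corresponding single layer potential, and let $P=\partial_nR_0|_\Sigma$. On $\Sigma$ introduce the operator with kernel
\begin{equation}\label{N}
N_\omega(x,y)=2\,\partial_{n_x}g=-\frac{\mathbf n_x\cdot(x-y)}{2\pi r^3}\,(1+\omega r)\,e^{-\omega r},
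\end{equation}
where $\mathbf n_x$ is the outward normal. Up to normalization, $N=N_0$ is the adjoint double layer, or Neumann--Poincar\'e, operator.

The inner and outer normal derivatives of $V\varphi$ are $\frac12(N_\omega\pm1)\varphi$. By Green's identity the spectrum of $N_\omega$ lies in $[-1,1]$, so $1+\xi N_\omega$ is invertible. Seeking the solution of the scalar transmission problem in the form $R_0f+V\varphi$, we find its resolvent:
\[
R-R_0=-2\xi\,V(1+\xi N_\omega)^{-1}P .
\]
Let a dot denote $\partial/\partial\omega^2$. The singular values of $\dot V$ and $\dot P$ decay as $j^{-7/4}$ and $j^{-5/4}$, and $\dot N_\omega$ is a pseudodifferential operator of order $-3$. All three are of trace class, so the factors in $\dot R-\dot R_0$ can be permuted under the trace. Since $PV=-\dot N_\omega/2$,
\begin{equation}\label{ddot}
\ddot D_e=\Tr(\dot R-\dot R_0)=\frac{\partial}{\partial\omega^2}\,\xi\Tr\left[(1+\xi N_\omega)^{-1}\dot N_\omega\right].
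\end{equation}

To integrate this equation we use the Carleman determinant
\[
{\det}_3(1+\xi N)=\prod_j(1+\xi\lambda_j)\,e^{-\xi\lambda_j+\xi^2\lambda_j^2/2},
\]
where $\lambda_j$ are the eigenvalues of $N$ (see \cite{AKMP} for determinants of this operator). We also need a finite part of $\Tr N_\omega^2$. Near the diagonal,
\[
N(x,y)N(y,x)=\frac{\kappa_\theta^2}{16\pi^2r^2}+O(r^{-1}),\qquad
\int_0^{2\pi}\kappa_\theta^2\,d\theta=\pi(3H^2-K),
\]
where $\kappa_\theta$ is the normal curvature in the direction from $x$ to $y$. The same invariant governs the Weyl law for $N$ \cite{Miy}. It follows that the limit
\begin{equation}\label{Q}
Q(\omega)=\lim_{\delta\to0}\left[\iint_{r>\delta}N_\omega(x,y)N_\omega(y,x)\,dS_x\,dS_y+4G\ln\delta\right]
\end{equation}
exists and that $\dot Q=2\Tr(N_\omega\dot N_\omega)$. We write $Q=Q(0)$.

The kernel of $\dot N_\omega$ is continuous and vanishes on the diagonal, so $\Tr\dot N_\omega=0$. Therefore the function
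\[
E(\omega)=\ln{\det}_3(1+\xi N_\omega)-\tfrac12\xi^2Q(\omega)
\]
satisfies $\ddot E=\ddot D_e$ by (\ref{ddot}). It is continuous at $\omega=0$, because the kernel of $N_\omega-N$ is uniformly $O(\omega^2)$. This proves the existence of $D_e(+0)$.

It remains to find $E$ at large $\omega$. Russo's inequality \cite{Russo} bounds the Schatten 3-norm of an integral operator by the geometric mean of the mixed $L^3(L^{3/2})$ norms of its kernel and of the transposed kernel. Since $|N_\omega(x,y)|\le Ce^{-\omega r/2}/r$, this norm is $O(\omega^{-1/3})$, and $\ln\det_3\to0$. Furthermore,
\[
\int_\delta^\infty(1+\omega r)^2e^{-2\omega r}\,\frac{dr}r=-\ln(2\omega\delta)-\gamma+\frac54+O(\omega\delta).
\]
Hence $E(\omega)=2\xi^2G\,(\ln2\omega+\gamma-\frac54)+o(1)$. Applying (\ref{CT}) to $\Psi=E(\omega)-E(0)$, we obtain
\begin{equation}\label{static}
\zeta_e'(0)=-\ln{\det}_3(1+\xi_eN)+\frac{\xi_e^2}2\left[Q+4G\left(\ln2+\gamma-\frac54\right)\right].
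\end{equation}

The coefficient of $\ln\omega^2$ shows that the $t^0$ term of $\Theta_e$ is $\xi_e^2G$. Since (\ref{var}) has no $t^0$ term,
\begin{equation}\label{a32}
a_{3/2}=(4\pi)^{3/2}(\xi_\varepsilon^2+\xi_\mu^2)\,G .
\end{equation}
This by-product agrees with the values for the ball \cite{BKV} and the cylinder \cite{BP}.

\section{Calculation of the local term}

As is customary for universal local coefficients, we determine $\Phi_s$ and $\Phi_c$ from separable problems. A partial wave with Jost function $f$ contributes $\ln[f(\omega)/f(0)]$ to $D(\omega)-D(0)$, up to a multiple of $\omega^2$ \cite{BKV,BP}. Let $J(\omega)$ be the Maxwell Jost function divided by the product of the two scalar ones. In both problems below $J(0)=1$. Then (\ref{CT}) and (\ref{split}) give
\begin{equation}\label{modes}
\Phi=\CT\sum_{\rm modes}\left[\ln J(\omega)-\omega^2\dot J(0)\right].
\end{equation}

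Put $p_1(x)=xI_\nu'(x)/I_\nu(x)$ and $p_2(x)=-xK_\nu'(x)/K_\nu(x)$. With
\[
q=\sqrt{\nu^2+x^2},\qquad v=\nu^2/q^2,\qquad h(v)=\tfrac18(1-v)(5v-1),
\]
the Debye expansions \cite{Olver} read, with uniform errors $O(q^{-3})$,
\begin{align}
p_{1,2}/q&\simeq1\mp\frac{1-v}{2q}+\frac{h(v)}{q^2},\label{debye}\\
\ln\left\{\begin{matrix}\sqrt{2\pi q}\;I_\nu\\ \sqrt{2q/\pi}\;K_\nu\end{matrix}\right\}
&\simeq\pm\left[q+\nu\ln\frac x{\nu+q}+\frac{3-5v}{24q}\right]-\frac{h(v)}{2q^2}.\nonumber
\end{align}
They give $\ln J=\sigma_1+\sigma_0+\sigma_{-1}+\sigma_{-2}+O(q^{-3})$. Here $\sigma_j$ is homogeneous of degree $j$ in the tangential wave numbers and $\omega$ together, and it vanishes at $\omega=0$.

The remainder contributes $O(1/\omega)$ to the sum (\ref{modes}), and the subtractions affect only the term in $\omega^2$. The integral of $\sigma_j$ over the two tangential wave numbers is proportional to $\omega^{j+2}$, with an additional $\omega^2\ln\omega$ for $j=0$. Thus a constant can arise only from the integral of $\sigma_{-2}$ or from the difference between sums and integrals.

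In both problems $q$ will refer to the exterior, and $\rho q$ to the interior. In terms of the variable $u=1-\omega^2/q^2$,
\begin{equation}\label{rho}
\rho^2=u+n^2(1-u),\qquad0\le u\le1 .
\end{equation}

\subsection{A material ball}

Take unit radius and $\nu=l+\frac12$, with multiplicity $2\nu$. The Jost functions of the TM ($e=\varepsilon$) and TE ($e=\mu$) waves, and those of the scalar problems, are respectively
\begin{align*}
g_l^e&=n^{-\nu}I_\nu(n\omega)K_\nu(\omega)\left[p_1(n\omega)+e\,p_2(\omega)+\tfrac12(1-e)\right],&l&\ge1,\\
f_l^e&=I_\nu(\omega)K_\nu(\omega)\left[e\,p_1(\omega)+p_2(\omega)+\tfrac12(1-e)\right],&l&\ge0 .
\end{align*}
At $\omega=0$ both equal $(el+l+1)/(2l+1)$. For each $e$ we sum $2\nu\ln(g_l^e/f_l^e)$ over all $l\ge0$ and then subtract $\ln g_0^e$. There are three contributions to the constant term.

First, $g_0^e=e^{-\omega}[\cosh n\omega+(e/n)\sinh n\omega]$, where $e^{-\omega}$ is the exponential. So $\CT\ln g_0^e=\ln[(n+e)/2n]$.

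Second, the Euler--Maclaurin formula
\[
\sum_{l\ge0}A(l+\tfrac12)=\int_0^\infty A\,d\nu+\frac{A'(0)}{24}-\frac{7A'''(0)}{5760}+\dots
\]
is applied to $A=2\nu\sigma_j$. Its end terms scale as $\omega^j,\omega^{j-2},\dots$, so the only constant among them is $\sigma_0|_{\nu=0}/12$. By (\ref{debye}), $\sigma_0|_{\nu=0}=\ln[(n+e)/((1+e)\sqrt n)]$.

Third, (\ref{debye}) with $v=u$ gives $\sigma_{-2}=X_e/q^2$, where
\begin{equation}\label{X}
X_e=\frac{\rho-e}{2(\rho+e)}\left[\frac{h(u/\rho^2)}{\rho^2}-h(u)\right]
-\frac{u^2(\rho^{-2}-e)^2}{8(\rho+e)^2}+\frac{\xi_e^2}8(2-u)^2 .
\end{equation}
The last term comes from $f_l^e$, and $X_e$ vanishes at $u=1$. Since $2\nu\,d\nu/q^2=du/(1-u)$, the three contributions add up to
\begin{equation}\label{Phis}
\Phi_s=\sum_{e=\varepsilon,\mu}\left\{\frac1{12}\ln\frac{n+e}{(1+e)\sqrt n}-\ln\frac{n+e}{2n}+\int_0^1\frac{X_e\,du}{1-u}\right\}.
\end{equation}

\subsection{A material cylinder}

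Take unit radius and impose antiperiodic conditions along the axis, with period $\ell$. Section 2 applies unchanged, with the same local density. The axial wave number $k\in(2\pi/\ell)(\mathbf Z+\frac12)$ never vanishes, so there is no infrared difficulty.

Let $\kappa_1^2=k^2+n^2\omega^2$ and $\kappa_2^2=k^2+\omega^2$, and let $p_i=p_i(\kappa_i)$ with $\nu=|m|$. The usual frequency equation of a dielectric rod (cf.\ \cite{BP}) gives the Jost function
\[
(\kappa_2/\kappa_1)^{2\max(|m|,1)}\,I_m^2(\kappa_1)K_m^2(\kappa_2)\,B ,
\]
where
\begin{align*}
B&=\kappa_1^2\kappa_2^2\left[\Big(\frac{\varepsilon p_1}{\kappa_1^2}+\frac{p_2}{\kappa_2^2}\Big)\Big(\frac{\mu p_1}{\kappa_1^2}+\frac{p_2}{\kappa_2^2}\Big)+\frac{m^2k^2}{\omega^2}\Big(\frac1{\kappa_1^2}-\frac1{\kappa_2^2}\Big)^2\right]\\
&=n^2\kappa_2^2\,\frac{p_1^2-m^2}{\kappa_1^2}+\kappa_1^2\,\frac{p_2^2-m^2}{\kappa_2^2}+(n^2+1)m^2+(\varepsilon+\mu)p_1p_2 .
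\end{align*}
The power of $\kappa_2/\kappa_1$ removes the spurious zero at $\kappa_1=0$. The scalar Jost functions are $I_mK_m(ep_1+p_2)$, with all arguments equal to $\kappa_2$. At $\omega=0$ we have $B=(\varepsilon p_1+p_2)(\mu p_1+p_2)$, so that $J(0)=1$.

For $\omega>0$ the terms $\sigma_j$ are smooth in $(m,k)$, except for the logarithm of the prefactor. For the smooth terms, Poisson summation replaces the sums by integrals with an error smaller than any power of $1/\omega$. The prefactor adds a multiple of $\sum_k\ln(\kappa_1/\kappa_2)$, which is proportional to $\omega$ up to exponentially small terms. Only the integral of $\sigma_{-2}$ remains.

Let $\varphi$ be the polar angle in the $(m,k)$ plane, and put
\[
v=u\cos^2\varphi,\quad y_1=1-\frac v{\rho^2},\quad y_2=1-v,\quad\tilde h=\frac{h(v/\rho^2)}{\rho^2}+h(v).
\]
In the notation of (\ref{debye}), $(p_{1,2}^2-\nu^2)/x^2\simeq1\mp1/q+v/q^2$. Hence $B=q^2B_0+qB_1+B_2+O(q^{-1})$, with
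\begin{align*}
B_0&=(\rho+\varepsilon)(\rho+\mu),\\
B_1&=\rho^2y_1-n^2y_2/\rho+\tfrac12(\varepsilon+\mu)(\rho y_2-y_1),\\
B_2&=v\,(\rho^2y_1+n^2y_2/\rho^4)+(\varepsilon+\mu)(\rho\tilde h-\tfrac14y_1y_2).
\end{align*}
The factor $I_m^2K_m^2$ contributes $-\tilde h$ to $q^2\sigma_{-2}$, and each scalar function contributes $\xi_e^2y_2^2/8$. The measure is $\ell\,dm\,dk/(2\pi q^2)=\ell\,d\varphi\,du/[4\pi(1-u)]$. We arrive at
\begin{equation}\label{Phic}
\Phi_c=\int_0^{2\pi}\frac{d\varphi}{4\pi}\int_0^1\frac{du}{1-u}
\left[\frac{B_2}{B_0}-\frac{B_1^2}{2B_0^2}-\tilde h+\frac{\xi_\varepsilon^2+\xi_\mu^2}8\,y_2^2\right].
\end{equation}
The bracket vanishes at $u=1$. It is quadratic in $v$, so the angular average amounts to the replacements $v\to u/2$ and $v^2\to3u^2/8$.

\section{High temperature asymptotics at arbitrary contrast}

Combining (\ref{DK}), (\ref{split}), (\ref{static}) and (\ref{a32}), we obtain for every smooth bounded body and all $\varepsilon,\mu>0$
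\begin{equation}\label{main}
\boxed{\begin{aligned}
F_{\rm Cas}={}&-T(\xi_\varepsilon^2+\xi_\mu^2)\left[G\left(\ln2T+\gamma-\frac54\right)+\frac Q4\right]\\
&+\frac T2\sum_{e=\varepsilon,\mu}\ln{\det}_3(1+\xi_eN)-\frac T2\,\Phi+O(\ln T).
\end{aligned}}
\end{equation}
The quantities $G$, $N$ and $Q$ depend only on the surface; they are defined by (\ref{G}), and by (\ref{N}) and (\ref{Q}) at $\omega=0$. The term $\Phi$ is given by (\ref{Phi}), (\ref{Phis}) and (\ref{Phic}).

For $n\ne1$ the substitution (\ref{rho}) makes the integrands in (\ref{Phis}) and (\ref{Phic}) rational in $\rho$. Thus $\Phi_s$ and $\Phi_c$ are elementary functions of $\varepsilon$ and $\mu$.

\subsection{A nonmagnetic body and the dielectric ball}

Let $\mu=1$, $\xi=(n^2-1)/(n^2+1)$, $z=n+1/n$ and $w=n-1/n$. Now $du/(1-u)$ becomes $2\rho\,d\rho/(\rho^2-1)$, with $\rho$ running from 1 to $n$. The integrands have poles only at $0$, $-1$ and $-n^2$, with the following residues:
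\[
\begin{array}{c|c|c}
\rho&\text{Eq.~(\ref{Phis})}&\text{Eq.~(\ref{Phic})}\\ \hline
0&-\dfrac{n^2+1}{2n^4}-\dfrac{n^2}{2(n^2-1)}&\dfrac{n^6+n^4-2n^2+6}{64n^4(n^2-1)}\\[3mm]
-1&\dfrac{\xi^2+3}8&\dfrac{3\xi^2-5}{128}\\[3mm]
-n^2&\dfrac{z^2(z^2-3)}2+\dfrac{\xi^2+1}8&\dfrac{3z^4-10z^2+4}{32}+\dfrac{3\xi^2+5}{128}
\end{array}
\]
Integration by partial fractions gives
\begin{align}
\Phi_s={}&\left[\frac{\xi^2}8+\frac{z(z^4-5z^2+3)}{4w}\right]\ln n
+\left[\frac{\xi^2}8+\frac{z^2(z^2-3)}4-\frac23\right]\ln\frac{z+2}4\nonumber\\
&-\left[\frac{\xi^2}8+\frac{z^2(z^2-3)}2+\frac5{24}\right]\ln\frac z2\nonumber\\
&-\frac{z^3}2+\frac{3z^2}4+\frac{5z}6-\frac7{48}+\frac1{4z}-\frac7{4z^2}+\frac1{6(z+2)},\label{cs}\\
\Phi_c={}&\frac3{16}\Phi_s+\frac1{64}\bigg[\frac{z(10-z^2)}w\ln n+(12-z^2)\ln\frac{z+2}4\nonumber\\
&\qquad\qquad\qquad+2(z^2-4)\ln\frac z2+2z-12+\frac8{z^2}\bigg].\label{cc}
\end{align}

For a ball of radius $a$ we have $N(x,y)=-1/(4\pi ar)$, so $G=\frac18$ and $Q=\frac12\ln2a$. The eigenvalues of $N$ are $-1/(2l+1)$, with multiplicity $2l+1$. Therefore
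\[
-\frac d{d\xi}\ln{\det}_3(1+\xi N)=\sum_{l\ge0}\left(\frac\xi{2l+1-\xi}-\frac\xi{2l+1}\right)
=\frac\xi2\left[\psi\Big(\frac12\Big)-\psi\Big(\frac{1-\xi}2\Big)\right],
\]
where $\psi$ is the digamma function and $\psi(\frac12)=-\gamma-\ln4$. The exact counterpart of (\ref{old}) is then
\begin{align}
F_{\rm Cas}&=-\frac{\xi^2}8\,T\,[\ln(aT)+c(n)]+O(\ln T),\nonumber\\
c(n)&=-\frac54-\frac2{\xi^2}\int_0^\xi x\,\psi\Big(\frac{1-x}2\Big)dx+\frac{4\Phi_s}{\xi^2},\label{cn}
\end{align}
with $\Phi_s$ given by (\ref{cs}).

\subsection{A dilute body}

To lowest order in $\Delta n=n-1$, Eqs.~(\ref{cs}) and (\ref{cc}) give $\Phi_s=\frac3{32}\Delta n^2$ and $\Phi_c=\frac9{512}\Delta n^2$. Hence $\Phi=\frac34G\,\Delta n^2$, and for any shape
\begin{equation}\label{dil}
F_{\rm Cas}\simeq-\Delta n^2\,T\left[G\left(\ln2T+\gamma-\frac78\right)+\frac Q4\right].
\end{equation}
For the ball this is (\ref{old}); equivalently, $c(1)=\ln4+\gamma-\frac78$.

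Perturbation theory checks both $\Phi_s$ and $\Phi_c$ without Bessel functions. Apart from volume terms, the second order part of $D_M-D_\varepsilon$ is
\[
(\varepsilon-1)^2\omega^2\int_\Omega\int_\Omega g'(r)^2\,d^3x\,d^3y .
\]
Average over directions the volume common to $\Omega$ and its translate by a distance $r$. By the Kirste--Porod formula \cite{KP}, this average has the cubic term $\frac{2\pi}3Gr^3$. The constant term at large $\omega$ is therefore
\[
\frac{(\varepsilon-1)^2G}6\int_0^\infty x(1+x)^2e^{-2x}dx=\frac3{16}(\varepsilon-1)^2G\simeq\frac34G\,\Delta n^2,
\]
as found above.

It was left open in \cite{BNP} whether the determinant is a local quantity. It is not. For two components of volumes $V_1$ and $V_2$ at a large distance $d$, Gauss's theorem shows that $Q$ contains the cross term $3V_1V_2/(\pi^2d^6)$. In (\ref{dil}) this is the classical van der Waals energy $-3T\alpha_1\alpha_2/d^6$, with polarizabilities $\alpha_i=\Delta n\,V_i/2\pi$.

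\subsection{Equal velocities of light and the conducting sphere}

For $\varepsilon\mu=1$ we have $\rho=1$ and $\xi_\varepsilon=-\xi_\mu=\xi$. The bracket in (\ref{Phic}) vanishes identically, while $X_e=\xi^2(1-u)/2$. The local term is then topological:
\[
\Phi=\frac\chi2\left[\xi^2+\ln(1-\xi^2)\right].
\]
For a ball it cancels the eigenvalue with $l=0$ in the two determinants, and
\[
\zeta_M'(0)=\frac{\xi^2}2\Big(\ln4a+\gamma-\frac54\Big)-\sum_{l\ge1}(2l+1)\left[\ln\Big(1-\frac{\xi^2}{(2l+1)^2}\Big)+\frac{\xi^2}{(2l+1)^2}\right].
\]
The first term is Eq.~(4.20) of \cite{BNP}. At $\xi=1$ the whole expression equals $0.38429+\frac12\ln a$, the known value for a perfectly conducting spherical shell \cite{BD,BNP,Rev}.

\section{Conclusion}

Equation (\ref{main}) removes both the spherical symmetry and the dilute approximation from (\ref{old}). The only nonlocal term of the high temperature expansion is determined by one static operator on the surface, the same for all materials. The derivation assumes a smooth surface and no dispersion. It does not fix the temperature independent part of the free energy, which depends on the renormalization whenever $a_2\ne0$ \cite{BKV}.

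\end{document}
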